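\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Err}{\mathcal E}
\newcommand{\Top}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\newcommand{\UU}{\mathcal U}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lead}{Lead}
\numberwithin{equation}{section}

\begin{document}

\title[Near optimality of the Karhunen--Lo\`eve basis]{Dimension-free near
optimality of the Karhunen--Lo\`eve basis for nonlinear approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Expand a centered Gaussian vector of a real Hilbert space in an orthonormal
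basis and keep its $r$ largest coefficients. Mallat and Zeitouni conjectured
that the Karhunen--Lo\`eve basis retains the most energy on average. We prove
this up to a factor $1+O(r^{-3})$, uniformly over all dimensions, covariances
and bases. The best previous factor was $1+O(r^{-1/2})$. More precisely, no
basis gains more than $C\tau\exp(-V^{1/10}/3)$, where $\tau$ is the level that
$r$ squared Karhunen--Lo\`eve coefficients exceed on average and $V$ is the
variance of the number that do. We split the error into one counting problem
for each level, treat these problems by a dimension count for tensor products
of polynomials, and integrate over the levels. The conjecture with constant
exactly one is not proved here.
\end{abstract}

\maketitle

\section{Introduction}

A standard way of compressing a signal is to expand it in an orthonormal basis
and to discard all but $r$ coefficients \cite{Mal09}. Suppose that the signal
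is a centered Gaussian vector with covariance $\Sigma$, and let
$\lambda_1\ge\lambda_2\ge\dots\ge0$ be the eigenvalues of $\Sigma$. If the
retained positions must be fixed in advance, then an eigenbasis of $\Sigma$,
called a \emph{Karhunen--Lo\`eve basis}, is the best choice. This is the
probabilistic form of the Eckart--Young theorem \cite{EY36}.

In practice the positions are chosen after the signal has been seen. Let
$Y=(Y_k)$ be the sequence of coefficients in a given basis, and let
$Y_{(1)}^2\ge Y_{(2)}^2\ge\dots$ be their squares in decreasing order. The
\emph{retained energy} and the \emph{error} are
\[
\Top_r(Y)=\E\sum_{j\le r}Y_{(j)}^2,\qquad
\Err_r(Y)=\E\sum_{j>r}Y_{(j)}^2=\operatorname{tr}\Sigma-\Top_r(Y).
\]
We write $X=(\sqrt{\lambda_j}\,g_j)$ for the coefficients in a
Karhunen--Lo\`eve basis, where the $g_j$ are independent standard Gaussian
variables.

\begin{problem}\label{P1}
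Bound the largest possible value of
\[
\Top_r(Y)-\Top_r(X)=\Err_r(X)-\Err_r(Y)
\]
over all orthonormal bases, with no dependence on the dimension.
\end{problem}

Mallat and Zeitouni \cite{MZ11} conjectured in 2000 that this value is zero;
see also \cite{Ban16}. They proved the case $r=1$ from \v Sid\'ak's inequality
\cite{Sid67} and majorization. That proof replaces the $Y_k$ by independent
variables with the same variances, and an example of van Handel, reported in
\cite{MZ11}, shows that this step fails for $r=2$. Litvak and Tikhomirov
\cite{LT18} proved that $\Err_r(X)\le C\,\Err_r(Y)$ for an absolute constant
$C$. Recently Gao, Ji and Liu \cite{GJL26} proved that
\begin{equation}\label{gjl}
\Top_r(Y)\le\bigl(1+O(r^{-1/2})\bigr)\Top_r(X).
\end{equation}
Their argument replaces the random cutoff between kept and discarded
coefficients by a deterministic one. It uses only the distributions of the
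individual $Y_k$.

We improve the exponent in \eqref{gjl} from $1/2$ to $3$. To do so we
construct a random cutoff that recovers almost all of what a deterministic one
loses. The construction uses the joint distribution of the $Y_k$ and is given
in Section~\ref{sec-test}.

\section{Main Theorems}

Throughout, $\Sigma$ is a positive trace class operator on a real separable
Hilbert space of finite or infinite dimension, and $Y$ is the coefficient
sequence in an arbitrary orthonormal basis. If $\Sigma$ has rank at most $r$,
then $\Err_r(X)=0$ and there is nothing to prove. We therefore assume that
$1\le r<\operatorname{rank}\Sigma$.

Let $q(y)=\PP(g^2>y)$ for a standard Gaussian $g$, with $q(\infty)=0$. Define
$\tau>0$ and $V>0$ by
\begin{equation}\label{tauV}
\sum_j q(\tau/\lambda_j)=r,\qquad
V=\sum_j q(\tau/\lambda_j)\bigl(1-q(\tau/\lambda_j)\bigr).
\end{equation}
Thus the number of $j$ with $X_j^2>\tau$ has mean $r$ and variance $V$. Both
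$\tau$ and $V$ depend only on $r$ and the spectrum.

The first theorem is our estimate for Problem~\ref{P1}.

\begin{theorem}\label{additive}
There is an absolute constant $C$ such that
\[
\Top_r(Y)-\Top_r(X)\le C\,\tau\exp\bigl(-\tfrac13V^{1/10}\bigr).
\]
\end{theorem}

When $V$ is small, $\tau$ is very small compared with $\Top_r(X)$. This leads
to a bound with no hypothesis on the spectrum.

\begin{theorem}\label{energy}
There is an absolute constant $C$ such that
\[
\Top_r(Y)\le\Bigl(1+\frac{C}{r^3}\Bigr)\Top_r(X).
\]
\end{theorem}

For the error, the constant of \cite{LT18} can be replaced by one that tends
rapidly to $1$ as $V$ grows.

\begin{theorem}\label{error}
There is an absolute constant $C$ such that, whenever $V\ge1$,
\[
\Err_r(X)\le\Bigl(1+C\exp\bigl(-\tfrac13V^{1/10}\bigr)\Bigr)\Err_r(Y).
\]
\end{theorem}

\begin{remarks}\
\begin{itemize}
\item[(i)] A local condition on the spectrum makes $V$ large: if $1\le k\le r$
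and $\lambda_{r-k+1}\le2\lambda_{r+k}$, then $V\ge k/7$. See
Lemma~\ref{balance}.
\item[(ii)] Theorem~\ref{energy} extracts all that Theorem~\ref{additive}
gives. If $\lambda_1=\dots=\lambda_r=1$, $\lambda_{r+1}=r^{-2}$ and the other
eigenvalues vanish, then $V\asymp1$ and $\tau/\Top_r(X)\asymp r^{-3}$.
\item[(iii)] These results fall short of the Mallat--Zeitouni conjecture,
which asserts that $C=0$ is admissible. We have not tried to optimize $C$ or
the exponent $1/10$.
\end{itemize}
\end{remarks}

\section{Preliminaries on Gaussian Level Counts}

We write $a\lesssim b$ if $a\le Cb$ with an absolute constant $C$. The
standard Gaussian measure on $\R$ is $\gamma$. Classical results on sums of
independent Bernoulli variables are collected in the Appendix as (B1)--(B4).

Put $\psi(y)=-yq'(y)=\sqrt{y/2\pi}\,e^{-y/2}$. The following properties of $q$
are standard.

\begin{lemma}\label{qfacts}\
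\begin{enumerate}
\item The function $e^{y/2}q(y)$ is decreasing, and
$q(y)\asymp e^{-y/2}/\sqrt{1+y}$. In particular $\E(g^2\mid g^2>y)\le y+2$,
and $y^2q(y)$ is decreasing for $y\ge4$.
\item $q(\theta^2y)\le q(y)^\theta$ for $\theta\ge1$.
\item $q(y)(1-q(y))\le2\psi(y)$.
\end{enumerate}
\end{lemma}

Part (2) is the log-concavity of $x\mapsto\PP(|g|>x)$. Part (3) follows from
$q(y)\le e^{-y/2}$ and $1-q(y)\le\sqrt{2y/\pi}$.

For $t>0$ let
\[
N_t=\#\{j:X_j^2>t\},\qquad N_t^Y=\#\{k:Y_k^2>t\},
\]
and set
\[
m(t)=\E N_t,\qquad P(t)=\PP(N_t>r),\qquad p(t)=1-P(t),
\]
\[
e(t)=\E(N_t-r)_+,\qquad e_Y(t)=\E(N_t^Y-r)_+ .
\]
By the layer cake formula,
\begin{equation}\label{layer}
\Err_r(X)=\int_0^\infty e(t)\,dt,\qquad \Err_r(Y)=\int_0^\infty e_Y(t)\,dt .
\end{equation}

\begin{lemma}\label{uppertail}
If $P(t_0)\le\rho<1$, then $\int_{t_0}^\infty e(t)\,dt\le C_\rho\,t_0\,e(t_0)$,
where $C_\rho$ depends only on $\rho$.
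\end{lemma}

\begin{proof}
For $j>r$ and $\theta\ge1$, Lemma~\ref{qfacts}(2) and (B4) give
\[
\PP(N_{\theta^2t_0}\ge j)\le\PP(N_{t_0}\ge j)^\theta
\le\rho^{\theta-1}\PP(N_{t_0}\ge j).
\]
Sum over $j>r$ and integrate.
\end{proof}

\begin{lemma}\label{balance}
Let $q_j=q(\tau/\lambda_j)$. Then $\sum_{j\le r}(1-q_j)=\sum_{j>r}q_j\le V$.
If $\lambda_{r-k+1}\le2\lambda_{r+k}$, then $V\ge k/7$.
\end{lemma}

\begin{proof}
The two sums are equal by \eqref{tauV}. If $\Theta$ is their common value,
then $V\ge q_r\Theta+(1-q_{r+1})\Theta\ge\Theta$. Moreover
$\Theta\ge k\max(1-q_{r-k+1},q_{r+k})$. Under the stated hypothesis, either
$\tau\ge\lambda_{r-k+1}$ or $\tau\le2\lambda_{r+k}$, and both $1-q(1)$ and
$q(2)$ exceed $1/7$.
\end{proof}

\section{Proofs}

The proof of Theorem~\ref{additive} has four steps. We first confine the
problem to a short interval of levels $t$. We then construct a test function
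that bounds $e_Y(t)$ from below at a single level. Next we estimate the
resulting losses by the Jensen gaps of the individual coordinates. Finally we
integrate over the levels, and find that the same gaps reappear as a gain that
exceeds the losses.

\subsection{Reduction}\label{sec-reduction}
We may assume that the dimension $n$ is finite and that $\Sigma$ is positive
definite. Indeed, the covariance of $(Y_1,\dots,Y_n)$ is a compression of
$\Sigma$, whose eigenvalues increase to the $\lambda_j$ as $n\to\infty$. By
monotone and dominated convergence, $\tau$, $V$, the energies and the errors
all converge. They are also continuous under the perturbation
$\Sigma+\epsilon I$.

Identify $\Sigma$ with its matrix in the given basis. Write $Y=B\xi$, where
$B=\Sigma^{1/2}$ and $\xi$ is a standard Gaussian vector in $\R^n$. If
$\Sigma=U\operatorname{diag}(\lambda_j)U^t$ with $U$ orthogonal, let
\[
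\mu_k=\sum_jU_{kj}^2\,\delta_{\lambda_j},\qquad
a_k=\Sigma_{kk}=\int\lambda\,d\mu_k,\qquad
\sigma_k=B_{kk}=\int\sqrt\lambda\,d\mu_k .
\]
Each $\mu_k$ is a probability measure, $\sum_k\mu_k=\sum_j\delta_{\lambda_j}$,
and $\sigma_k^2\le a_k$. At a level $t$ we use three probabilities:
\[
q_k^Y=q(t/a_k),\qquad \tilde q_k=q(t/\sigma_k^2),\qquad
\bar q_k=\int q(t/\lambda)\,d\mu_k(\lambda).
\]
Note that $\tilde q_k\le q_k^Y$ and $\sum_k\bar q_k=m(t)$. The function
$M_t(\lambda)=\E\min(\lambda g^2,t)$ is concave in $\lambda$, so the
\emph{Jensen gaps}
\[
G_k(t)=M_t(a_k)-\int M_t\,d\mu_k,\qquad F(t)=\sum_kG_k(t)
\]
are nonnegative. We have $G_k'=q_k^Y-\bar q_k$, and hence $\E N_t^Y=m(t)+F'(t)$.

Since $e_Y(t)\ge\E N_t^Y-r$, for every $t_0>0$ we get
\begin{equation}\label{relax0}
\int_0^{t_0}e_Y(t)\,dt\ge\int_0^{t_0}(m(t)-r)\,dt+F(t_0).
\end{equation}
Together with \eqref{layer}, this gives
\begin{equation}\label{relax}
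\Err_r(X)-\Err_r(Y)\le
\int_0^{t_0}\E(r-N_t)_+\,dt+\int_{t_0}^\infty e(t)\,dt-F(t_0).
\end{equation}
This is the deterministic cutoff bound of \cite{GJL26}, with the gap $F$
retained.

Suppose that $V\le V_0$ for an absolute constant $V_0$, and take $t_0=\tau$.
Then $\E|N_\tau-r|\le\sqrt{V_0}$, and $P(\tau)\le V_0/(1+V_0)$ by Cantelli's
inequality. By Lemma~\ref{uppertail}, the right side of \eqref{relax} is
$\lesssim\tau$, which proves Theorem~\ref{additive} in this case. \emph{From
now on $V$ exceeds a sufficiently large absolute constant.}

Put
\[
s=V^{1/20},\qquad\varepsilon=e^{-s^2},
\]
and define $u<v$ by $p(u)=\varepsilon$ and $P(v)=\varepsilon$. Let $h=v-u$. By
(B2), $P(\tau)$ is close to $1/2$, so $u<\tau<v$.

Each $q(t/\lambda_j)$ is monotone in $t$, and therefore
$|\Var N_t-V|\le|m(t)-r|$. For $t\in[u,v]$ both $p(t)$ and $P(t)$ are at least
$\varepsilon$. So (B1) shows that $d=|m(t)-r|$ satisfies $d^2\le s^2(2V+3d)$.
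It follows that
\begin{equation}\label{window}
|m(t)-r|\le2s\sqrt V,\qquad \tfrac34V\le\Var N_t\le2V\qquad(u\le t\le v).
\end{equation}
By Lemma~\ref{qfacts}(3), $-tm'(t)\ge\frac12\Var N_t\ge V/4$ on $[u,v]$. Thus
$\log(v/u)\le16s/\sqrt V$, and
\begin{equation}\label{narrow}
h/u\lesssim s/\sqrt V,\qquad v\le2u .
\end{equation}

The levels outside $[u,v]$ contribute very little. By \eqref{window} and the
Cauchy--Schwarz inequality, both $\E(r-N_u)_+$ and $e(v)$ are
$\lesssim s\sqrt{V\varepsilon}$. Using Lemma~\ref{uppertail}, we obtain
\begin{equation}\label{tails}
R:=\int_0^u\E(r-N_t)_+\,dt+\int_v^\infty e(t)\,dt
\lesssim\tau s\sqrt{V\varepsilon}.
\end{equation}
For $t_0\in[u,v]$, the right side of \eqref{relax} is at most
$R+Chs\sqrt V-F(t_0)$. So either $\Err_r(X)-\Err_r(Y)\le R$, in which case
Theorem~\ref{additive} holds, or
\begin{equation}\label{Fsmall}
F(t)\lesssim hs\sqrt V\lesssim s^2t\qquad(u\le t\le v).
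\end{equation}
\emph{We assume \eqref{Fsmall} from now on.}

It remains to bound $e_Y(t)$ from below on $[u,v]$. For every random variable
$\omega$ with values in $[0,1]$ we have $e_Y(t)\ge\E\,\omega(N_t^Y-r)$. This
leads to the following problem.

\begin{problem}\label{P2}
Given a test function of independent Bernoulli variables, find a test function
$\omega(\xi)$ that has the same mean and is at least as well correlated with
each of the events $\{Y_k^2>t\}$.
\end{problem}

\subsection{Solution to Problem \ref{P2}}\label{sec-test}
Write $Y_k=\sigma_k\xi_k+w_k$, where $w_k=\sum_{l\ne k}B_{kl}\xi_l$, and define
\[
\rho_k=\gamma\{z:|\sigma_kz+w_k|\le|Y_k|\},\qquad
\tilde I_k=\one\{\rho_k>1-\tilde q_k\},\qquad I_k=\one\{Y_k^2>t\}.
\]
Given $(\xi_l)_{l\ne k}$, the variable $\rho_k$ is uniform on $[0,1]$, so
$\E\tilde I_k=\tilde q_k$. Among intervals of a given length, the centered one
has the largest Gaussian measure. Hence
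\begin{equation}\label{anderson}
\tilde I_k\le I_k .
\end{equation}
Let $\iota=(\iota_1,\dots,\iota_n)$ consist of independent Bernoulli variables
with means $\tilde q_k$.

The next proposition orders points by a quadratic form, as in Bang's lemma
\cite{Ban51}. The choice of the symmetric square root goes back to Ball
\cite{Bal91}. Counting leading terms of a subspace is the basic device of
Gr\"obner bases and of algebraic shifting \cite{Kal02}, and testing a sum of
projections on a subspace through intersection dimensions is familiar from
\cite{Kly98}.

\begin{proposition}\label{test}
For every $f:\{0,1\}^n\to[0,1]$ there is a measurable $\omega=\omega(\xi)$
with values in $[0,1]$ such that:
\begin{enumerate}
\item $\E\,\omega=\E f(\iota)$;
\item $\E\,\omega\tilde I_k\ge\E f(\iota)\iota_k$ for every $k$;
\item if $\{1,\dots,n\}$ is the disjoint union of $A$ and $J$, and $f=1$ on a
product set $S_A\times S_J$, then for every event $E$ determined by
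$\xi_J=(\xi_k)_{k\in J}$,
\[
\E(1-\omega)\one_E\le\PP(\iota_A\notin S_A)\,\PP(E)+\PP(\iota_J\notin S_J).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The conclusions are preserved under averaging. By taking level sets of $f$, we
may therefore assume that $f=\one_S$.

Let $D$ be a power of $2$. Divide $\R$ into $D$ intervals of Gaussian measure
$1/D$, and let $\Gamma$ be the set of their medians. Order $\Gamma^n$ totally,
in such a way that $H(x)=x^tBx$ is nondecreasing. The \emph{leading point} of
a nonzero function on $\Gamma^n$ is the last point of its support. For a space
$\VV$ of functions, let $\Lead\VV$ be the set of leading points of its nonzero
elements. Gaussian elimination gives $|\Lead\VV|=\dim\VV$.

Let $\pi_0,\dots,\pi_{D-1}$ be the orthogonal polynomials for counting measure
on $\Gamma$. A nonzero combination of $\pi_j,\dots,\pi_{D-1}$ is orthogonal to
all polynomials of degree less than $j$. By polynomial interpolation, its
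support has at least $j+1$ points. For $\UU\subset\{0,\dots,D-1\}^n$ put
\[
\VV(\UU)=\operatorname{span}
\{\pi_{\alpha_1}\otimes\dots\otimes\pi_{\alpha_n}:\alpha\in\UU\},
\]
which has dimension $|\UU|$. Let $j_k=\lceil(1-\tilde q_k)D\rceil$ and
\[
\UU=\bigl\{\alpha:(\one\{\alpha_k\ge j_k\})_k\in S\bigr\},\qquad
\Omega=\Lead\VV(\UU).
\]
Then $|\Omega|=|\UU|$.

Let $R_k$ be the set of $x\in\Gamma^n$ that are preceded by at least $j_k$
points of the line through $x$ in direction $k$. Take a nonzero element of
$\VV(\UU\cap\{\alpha_k\ge j_k\})$, and restrict it to the line in direction
$k$ through its leading point. The restriction is nonzero, so its support has
at least $j_k+1$ points. The leading point therefore lies in $R_k$, and we get
\begin{equation}\label{count1}
|\Omega\cap R_k|\ge|\UU\cap\{\alpha_k\ge j_k\}|.
\end{equation}

In the situation of (3), $\UU$ contains the product $\UU_A\times\UU_J$ of the
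sets corresponding to $S_A$ and $S_J$. Given $E\subset\Gamma^J$, the space
\[
\VV(\UU_A)\otimes\{\varphi\in\VV(\UU_J):\operatorname{supp}\varphi\subset E\}
\]
lies in $\VV(\UU)$, and its elements are supported in $\Gamma^A\times E$.
Counting its dimension gives
\begin{equation}\label{count2}
|\Omega\cap(\Gamma^A\times E)|\ge|\UU_A|\,\bigl(|E|-|\UU_J^c|\bigr).
\end{equation}

Identify each point of $\Gamma^n$ with its cell in $\R^n$, and let $D\to\infty$.
Let $\omega$ be a weak-$*$ limit of $\one_\Omega$ along a subsequence. Since
$B$ is symmetric, on a line in direction $k$ we have
$H(x)=(Bx)_k^2/\sigma_k+\text{const}$. So the proportion of points of this
line that precede $x$ converges to $\rho_k$, and $\one_{R_k}\to\tilde I_k$
almost everywhere. Dividing the counts by $D^n$, we obtain (1) from
$|\Omega|=|\UU|$ and (2) from \eqref{count1}. From \eqref{count2} we obtain (3)
when $E$ is a union of cells, and then for all $E$ by approximation.
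\end{proof}

\subsection{Estimates for one coordinate}
Proposition~\ref{test} involves the probabilities $\tilde q_k$, whereas the
comparison with $X$ involves $\bar q_k$. We measure the discrepancy by
\[
D_k(t)=|\tilde q_k-\bar q_k|+|q_k^Y-\bar q_k|.
\]

\begin{lemma}\label{onecoord}
Fix $k$, and omit it from the notation. For every $t>0$:
\begin{enumerate}
\item $-G/(2a)\le G'\le3G/(2t)$.
\item $D\le8G/t-3G'$.
\item If $t\ge4a$ and $\theta\ge2a$, then
$\int_{\lambda>\theta}\lambda\,q(t/\lambda)\,d\mu\lesssim G$.
\item If $2\theta\le a$ and $t\ge4\theta$, then
$\int_{\lambda\le\theta}\lambda\,d\mu\lesssim e^{t/\theta}G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $-M_t''(z)=\kappa(z)$, where
\[
\kappa(z)=\frac t{z^2}\,\psi(t/z)=(2\pi)^{-1/2}\,t^{3/2}z^{-5/2}e^{-t/2z}.
\]
Let $\nu$ be the $\mu$-average of the measures $|\lambda-z|\,dz$ on the
interval between $a$ and $\lambda$. Taylor's formula gives $G=\int\kappa\,d\nu$.
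Differentiating in $t$, we find
\begin{equation}\label{Gprime}
2tG'=3G-G_1,\qquad\text{where }G_1=\int\frac tz\,\kappa\,d\nu\ge0 .
\end{equation}

(1) The upper bound is clear from \eqref{Gprime}. For the lower bound it is
enough to show that $G_1\le(2+t/a)G$, and we do this for each $\lambda$
separately. If $\lambda\ge a$, then $t/z\le t/a$ on the interval. If
$\lambda<a$, note that $(z-\lambda)_+/z$ increases in $z$ while $t/z$
decreases. So the mean of $t/z$ for the weight $(z-\lambda)_+\kappa(z)$ on
$(0,a)$ is at most its mean for the weight $z\kappa(z)$. The latter mean equals
$\E(g^2\mid g^2>t/a)\le2+t/a$.

(2) Let $\varphi(b)=q(t/b^2)$. Then
$\varphi''(b)=2b^{-2}(t/b^2-2)\psi(t/b^2)$. Choose $\chi$ with
$\chi''(b)=2b^{-2}(t/b^2+2)\psi(t/b^2)$. The functions $\chi\pm\varphi$ and
$\chi$ are convex, and $\sigma=\int\sqrt\lambda\,d\mu$. Therefore
\begin{align*}
|\bar q-\tilde q|&\le\int\chi(\sqrt\lambda)\,d\mu-\chi(\sigma)\\
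&\le\int\Bigl(\chi(\sqrt\lambda)-\chi(\sqrt a)
-\chi'(\sqrt a)(\sqrt\lambda-\sqrt a)\Bigr)d\mu\\
&=\int\!\!\int_{\sqrt a}^{\sqrt\lambda}(\sqrt\lambda-b)\,\chi''(b)\,db\,d\mu .
\end{align*}
Substitute $z=b^2$ and use $|\sqrt\lambda-b|\le|\lambda-z|/b$. This bounds the
last integral by $(2G+G_1)/t=5G/t-2G'$. Also
$|q^Y-\bar q|=|G'|\le(3G+G_1)/(2t)=3G/t-G'$. Adding the two bounds gives (2).

(3) and (4). The gap $G$ is the $\mu$-average of
\[
M_t(a)+(\lambda-a)M_t'(a)-M_t(\lambda)
=\E\bigl[\,|\lambda g^2-t|\,;\ g^2\text{ lies between }t/a
\text{ and }t/\lambda\bigr].
\]
In case (3), put $y=t/\lambda$ for $\lambda>\theta$. Then
$t/a\ge\max(2y,4)\ge y+2$, so the expectation is at least
$\lambda\,\PP(y+1<g^2<y+2)\gtrsim\lambda q(y)$. In case (4), put $y=t/\theta$.
For $\lambda\le\theta$ the expectation is at least
$\frac t4\,\PP(y/2<g^2<3y/4)\gtrsim te^{-y}$.
\end{proof}

\subsection{Coordinates of small variance}
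If $a_k$ is large compared with $h$, then $G_k$ is nearly constant on $[u,v]$,
and we can afford to replace $I_k$ by $\tilde I_k$. The other coordinates need
more care, because their number is not bounded in terms of $V$. Define
\[
K=\{k:a_k<20h\},\qquad J=\{k:a_k<1600h\},\qquad A=\{1,\dots,n\}\setminus J .
\]
For $k\in K$ and $t\in[u,v]$ we have
\[
t/a_k\ge\Lambda:=u/(20h)\gtrsim V^{9/20},
\]
by \eqref{narrow}. Put
\[
\Delta=\sum_{k\in K}(I_k-\tilde I_k)\ge0 .
\]
The next lemma shows that $\Delta$ is almost a function of $\xi_J$.

\begin{lemma}\label{small}
For $t\in[u,v]$:
\begin{enumerate}
\item $\sum_{k\in J}(\bar q_k+q_k^Y+\tilde q_k)\lesssim s\sqrt V$ and
$\sum_{k\notin K}D_k\lesssim s\sqrt V$.
\item $\E\Delta^2\lesssim s^2V$.
\item $\E\,|\Delta-\E(\Delta\mid\xi_J)|\lesssim\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\theta=3200h$. If $\lambda_j\le\theta$, then
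$q(v/\lambda_j)\le e^{-1/6400}q(u/\lambda_j)$ by Lemma~\ref{qfacts}(1). Hence
\[
\sum_{\lambda_j\le\theta}q(t/\lambda_j)\lesssim m(u)-m(v)\lesssim s\sqrt V .
\]
By Lemma~\ref{onecoord}(3) and \eqref{Fsmall},
\[
\sum_{k\in J}\int_{\lambda>\theta}q(t/\lambda)\,d\mu_k
\lesssim F(t)/h\lesssim s\sqrt V .
\]
These two estimates bound $\sum_J\bar q_k$. Next, Lemma~\ref{onecoord}(1)
gives $\tilde q_k\le q_k^Y\le\bar q_k+3G_k/(2t)$, which bounds the other two
sums over $J$. For $k\notin K$, parts (1) and (2) of that lemma give
\begin{equation}\label{Dlarge}
D_k\le\Bigl(\frac8u+\frac3{40h}\Bigr)G_k .
\end{equation}
The second assertion now follows from \eqref{Fsmall}.

(2) Let $N_K=\sum_KI_k$. Since $\Delta\le N_K$ and $\E N_K\lesssim s\sqrt V$,
it is enough to bound $\Var N_K$. Each $I_k$ is an even function of $Y_k$, so
its Hermite expansion has no term of degree one. This gives
\[
\operatorname{Cov}(I_k,I_l)\le\frac{\Sigma_{kl}^2}{a_ka_l}\sqrt{q_k^Yq_l^Y}.
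\]
If $k,l\in K$ and $a_l\le a_k$, then $q_l^Y\le(a_l/a_k)^2q_k^Y$ by
Lemma~\ref{qfacts}(1). Writing $\Pi$ for the coordinate projection onto $K$ and
$\mathbf e_k$ for the coordinate vectors, we get
\[
\Var N_K\le2\sum_{k\in K}q_k^Y\,\|\Pi\Sigma\mathbf e_k\|^2/a_k^2 .
\]
Split $\Sigma$ into its spectral parts below and above $2a_k$. By
Lemma~\ref{onecoord}(3),
\[
\|\Pi\Sigma\mathbf e_k\|^2
\le4a_k^2+2\|\Pi\Sigma\Pi\|\int_{\lambda>2a_k}\lambda\,d\mu_k
\lesssim a_k^2+\frac{\|\Pi\Sigma\Pi\|\,G_k}{q(t/2a_k)} .
\]
Splitting at $t$ instead gives
\[
\|\Pi\Sigma\Pi\|\le t+\sum_{k\in K}\int_{\lambda>t}\lambda\,d\mu_k
\lesssim t+F(t)\lesssim s^2t .
\]
The function $y^2q(y)/q(y/2)$ is bounded, so
$\Var N_K\lesssim s\sqrt V+s^2F(t)/t\lesssim s\sqrt V+s^4$. This proves (2).

(3) For $k\in K$ put $\alpha_k=\sum_{l\in A}B_{kl}^2$. Split $B$ into its
spectral parts above and below the eigenvalue $\theta=800h$ of $\Sigma$. Bound
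the first part by its rows in $K$ and the second by its columns in $A$. Parts
(3) and (4) of Lemma~\ref{onecoord} give
\begin{equation}\label{offblock}
\sum_{k\in K}\alpha_k
\le2\sum_{k\in K}\int_{\lambda>\theta}\lambda\,d\mu_k
+2\sum_{l\in A}\int_{\lambda\le\theta}\lambda\,d\mu_l
\lesssim e^{t/\theta}F(t)\lesssim e^{\Lambda/20}s^2t .
\end{equation}

We now approximate $I_k$ and $\tilde I_k$ by functions of $\xi_J$. Let
$Y_k'=\sum_{l\in J}B_{kl}\xi_l$ and
$I_k'=\one\{(Y_k')^2/\Var Y_k'>t/a_k\}$. The normalized versions of $Y_k$ and
$Y_k'$ are the components of a standard planar Gaussian vector along two unit
vectors at angle $\beta=\arcsin\sqrt{\alpha_k/a_k}$. The two indicators vanish
unless the squared radius of that vector exceeds $t/a_k$, an event of
probability $e^{-t/2a_k}$. On each circle they differ on a fraction at most
$2\beta/\pi$. Thus
\[
\E|I_k-I_k'|\le\sqrt{\alpha_k/a_k}\;e^{-t/2a_k}
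\lesssim\sqrt{\alpha_k/a_k}\;(q_k^Y)^{3/4}.
\]

Next, $\tilde I_k=0$ means that $\xi_k$ lies in the interval
$[c-\ell(c),c+\ell(c)]$ of Gaussian measure $1-\tilde q_k$ centered at
$c=-w_k/\sigma_k$. Implicit differentiation gives $|\ell'|\le1$. Each of the
two complementary half-lines has measure at most $\tilde q_k<1/2$, so the
Gaussian density at both endpoints is $\lesssim\tilde q_k^{3/4}$. Define
$\tilde I_k'$ in the same way after deleting the terms $l\in A$ from $w_k$.
Then
\[
\E|\tilde I_k-\tilde I_k'|\lesssim\tilde q_k^{3/4}\sqrt{\alpha_k}/\sigma_k .
\]

For $y\ge\Lambda$ we have $yq(y)^{3/2}\lesssim e^{-\Lambda/5}q(y)$. Apply this
with $y=t/a_k$ and $y=t/\sigma_k^2$. By the Cauchy--Schwarz inequality,
\eqref{offblock} and part (1), the variable $\Delta'=\sum_K(I_k'-\tilde I_k')$
satisfies
\[
\E|\Delta-\Delta'|
\lesssim\Bigl(\sum_K\alpha_k\Bigr)^{1/2}
\Bigl(\frac{e^{-\Lambda/5}}t\sum_Kq_k^Y\Bigr)^{1/2}
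\lesssim Ve^{-3\Lambda/40}\lesssim\varepsilon .
\]
Since $\Delta'$ is a function of $\xi_J$, part (3) follows.
\end{proof}

\subsection{The estimate for Problem \ref{P1}}
We first compare $e_Y$ and $e$ at one level.

\begin{lemma}\label{level}
There is an absolute constant $C$ such that, for $t\in[u,v]$,
\[
e_Y(t)\ge e(t)+P(t)F'(t)-2\sum_{k\notin K}D_k
-CV^{-1/8}p(t)\sum_{k\in K}D_k-Cs\sqrt{V\varepsilon}.
\]
\end{lemma}

\begin{proof}
Write $P=P(t)$ and $p=p(t)$. Let $Z=\sum_k(\iota_k-\tilde q_k)=Z_A+Z_J$, the sum
being split according to $A$ and $J$. Choose $b$ with
$\PP(Z<b)\le p\le\PP(Z\le b)$. Then choose $f(\iota)\in[0,1]$ equal to $1$ on
$\{Z>b\}$ and to $0$ on $\{Z<b\}$, with $\E f(\iota)=P$. Let $\omega$ be given by
Proposition~\ref{test}. By \eqref{anderson},
\begin{equation}\label{start}
e_Y(t)\ge\E\,\omega(N_t^Y-r)
\ge\E f(\iota)Z+P\Bigl(\sum_k\tilde q_k-r\Bigr)+\E\,\omega\Delta .
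\end{equation}

\emph{Step 1: stability of the quantile.} By concavity,
$\sum_k\bar q_k(1-\bar q_k)\ge\Var N_t$. Hence \eqref{window} and
Lemma~\ref{small}(1) give
\[
\varsigma^2:=\Var Z_A\ge V/2,\qquad \Var Z_J\lesssim s\sqrt V .
\]
By (B1) we can choose $L\asymp s^{3/2}V^{1/4}$ so that
$\PP(Z_J<-L)\le\varepsilon$. Since $p\in[\varepsilon,1-\varepsilon]$, (B1) also
gives $|b|\lesssim s\varsigma$.

Let $W$ be the sum of $Z_A$ and further independent centered Bernoulli
variables of total variance $\lesssim s\sqrt V$, and let $|y|\le L$. Then
\[
\Bigl|\frac{b+y}{\sqrt{\Var W}}-\frac b\varsigma\Bigr|
\lesssim s^{3/2}V^{-1/4}.
\]
The logarithmic derivative of the standard normal distribution function $\Phi$
at $z$ is $O(1+|z|)$. So (B2) yields
\[
\PP(W\le b+y)=\Phi(b/\varsigma)\bigl(1+O(s^{5/2}V^{-1/4})\bigr).
\]
This applies to $W=Z$, and $\PP(Z\le b-1)\le p\le\PP(Z\le b)$. As
$s^{5/2}=V^{1/8}$, we conclude that
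\begin{equation}\label{stable}
\PP(W\le b+y)=p\,\bigl(1+O(V^{-1/8})\bigr)\qquad(|y|\le L).
\end{equation}

\emph{Step 2: the term $\E f(\iota)Z$.} This term equals $\E(Z-b)_++Pb$.
Suppose that $\zeta$ is a Bernoulli variable of mean $x$, independent of a
random variable $W$. Let $Q(y)=\E(W+y-b)_+$, which is convex. The derivative in
$x$ of $\E(W+\zeta-x-b)_+$ is, almost everywhere,
\[
\bigl[Q(1-x)-Q(-x)\bigr]-\bigl[(1-x)Q'(-x)+xQ'(1-x)\bigr].
\]
Both brackets lie between $Q'(-x)$ and $Q'(1-x)$. The derivative is therefore
at most $\PP(|W-b|\le1)$ in absolute value.

Change the means in $Z$ from $\tilde q_k$ to $\bar q_k$ one at a time,
recentering each time and beginning with the indices in $K$. For these indices
\eqref{stable} applies, by Lemma~\ref{small}(1), and gives
$\PP(|W-b|\le1)\lesssim V^{-1/8}p$. For the other indices we bound this
probability by $1$. So $\E(Z-b)_+$ changes by at most
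\[
\eta:=\sum_{k\notin K}D_k+CV^{-1/8}p\sum_{k\in K}D_k .
\]
The vector $(\bar q_k)$ is the image of $(q(t/\lambda_j))$ under the doubly
stochastic matrix $(U_{kj}^2)$. By (B3),
\begin{align}
\E f(\iota)Z&\ge\E(N_t-m(t)-b)_++Pb-\eta\notag\\
&\ge\E\bigl[(N_t-m(t))\one\{N_t>r\}\bigr]-\eta
=e(t)-P\,(m(t)-r)-\eta .\label{step2}
\end{align}

\emph{Step 3: the term $\E\,\omega\Delta$.} We have $f=1$ on the product set
$\{Z_A>b+L\}\times\{Z_J\ge-L\}$. Put $p_A=\PP(Z_A\le b+L)$. By
Proposition~\ref{test}(3), the variable
\[
\beta=\bigl(\E(1-\omega\mid\xi_J)-p_A\bigr)_+\in[0,1]
\]
has mean at most $\varepsilon$. Using Lemma~\ref{small}(2) and (3), we get
\begin{align*}
\E(1-\omega)\Delta
&\le p_A\E\Delta+\E\bigl[\beta\,\E(\Delta\mid\xi_J)\bigr]+C\varepsilon\\
&\le p_A\E\Delta+Cs\sqrt{V\varepsilon}.
\end{align*}
By \eqref{stable}, $p_A\le p(1+CV^{-1/8})$. Also $\E\Delta\le\sum_KD_k$. Hence
\begin{equation}\label{step3}
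\E\,\omega\Delta\ge P\,\E\Delta-CV^{-1/8}p\sum_{k\in K}D_k-Cs\sqrt{V\varepsilon}.
\end{equation}

Finally,
\[
\sum_k\tilde q_k+\E\Delta
=\sum_kq_k^Y-\sum_{k\notin K}(q_k^Y-\tilde q_k)
\ge m(t)+F'(t)-\sum_{k\notin K}D_k .
\]
Inserting this, \eqref{step2} and \eqref{step3} into \eqref{start} proves the
lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{additive}]
Let $\hat\tau$ be the point of $[u,v]$ nearest to $X_{(r+1)}^2$. Then
$\PP(\hat\tau\le t)=p(t)$ for $u\le t<v$, and so
\begin{equation}\label{gain}
G_k(u)+\int_u^vP\,G_k'\,dt=G_k(v)-\int_u^vp\,G_k'\,dt=\E G_k(\hat\tau).
\end{equation}
Use \eqref{relax0} on $(0,u)$, Lemma~\ref{level} on $[u,v]$, and $e_Y\ge0$ on
$(v,\infty)$. With \eqref{tails} and \eqref{gain}, this gives
\begin{align}
\Err_r(Y)-\Err_r(X)\ge{}&
\sum_{k\notin K}\Bigl(\E G_k(\hat\tau)-2\int_u^vD_k\,dt\Bigr)\notag\\
&+\sum_{k\in K}\Bigl(\E G_k(\hat\tau)-CV^{-1/8}\int_u^vp\,D_k\,dt\Bigr)
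-C\tau s\sqrt{V\varepsilon}.\label{final}
\end{align}
We show that every term in the two sums is nonnegative. By
Lemma~\ref{onecoord}(1), $t^{-3/2}G_k(t)$ is nonincreasing. Since $v\le2u$,
\begin{equation}\label{almostdec}
G_k(t)\le3G_k(t')\qquad(u\le t'\le t\le v).
\end{equation}

Let $k\notin K$. By the same lemma $e^{t/2a_k}G_k(t)$ is nondecreasing, and
$h/(2a_k)\le1/40$. Together with \eqref{almostdec}, this gives
$\max G_k\le3\min G_k$ on $[u,v]$. By \eqref{Dlarge} and \eqref{narrow},
\[
2\int_u^vD_k\,dt\le6\Bigl(\frac{8h}u+\frac3{40}\Bigr)\min_{[u,v]}G_k
\le\E G_k(\hat\tau).
\]

Let $k\in K$. From \eqref{almostdec} we get $p(t)G_k(t)\le3\E G_k(\hat\tau)$
for $u\le t<v$. By Lemma~\ref{onecoord}(2) and \eqref{gain},
\[
\int_u^vp\,D_k\,dt
\le8\int_u^vp\,G_k\,\frac{dt}t-3\int_u^vp\,G_k'\,dt
\le(24\log2+3)\,\E G_k(\hat\tau).
\]
The factor $CV^{-1/8}$ in \eqref{final} is small, so these terms are
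nonnegative as well. We conclude that
\[
\Err_r(X)-\Err_r(Y)\lesssim\tau s\sqrt V\,e^{-s^2/2}
\lesssim\tau\exp\bigl(-\tfrac13V^{1/10}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
Here $V$ is arbitrary. We claim that
\begin{equation}\label{Tlower}
\Top_r(X)\gtrsim\tau r^3/V^2 .
\end{equation}
Suppose first that $V\le r/4$. By Lemma~\ref{balance}, for
$j\le\lceil r/2\rceil$ we have $1-q(\tau/\lambda_j)\le2V/r\le1/2$. In this
range $1-q(y)\gtrsim\sqrt y$, so $\lambda_j\gtrsim\tau r^2/V^2$. Since
$\Top_r(X)\ge\sum_{j\le r}\lambda_j$, the claim follows. Suppose now that
$V>r/4$. As $V\le r$,
\[
\Top_r(X)\ge\tau\,\E\min(N_\tau,r)\ge\tau\bigl(r-\tfrac12\sqrt V\bigr)
\ge\tau r/2\gtrsim\tau r^3/V^2 .
\]
This proves \eqref{Tlower}. The theorem follows from Theorem~\ref{additive},
because $V^2\exp(-V^{1/10}/3)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{error}]
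Let $q_j=q(\tau/\lambda_j)$. For $t\le\tau/4$, Lemma~\ref{qfacts}(2) gives
\[
m(t)-r\ge\sum_j\bigl(\sqrt{q_j}-q_j\bigr)\ge V/2 .
\]
By \eqref{relax0}, $\Err_r(Y)\ge\tau V/8$. Now apply Theorem~\ref{additive}.
\end{proof}

\section*{Appendix}

\subsection*{Sums of independent Bernoulli variables}
In (B1) and (B2), $W$ is a sum of independent centered random variables, each
bounded by $1$ in absolute value, and $\varsigma^2=\Var W$.

\smallskip\noindent
(B1) \emph{Bernstein's inequality} \cite[Chapter III]{Pet75}. For $y\ge0$,
\[
\PP(\pm W\ge y)\le\exp\bigl(-y^2/(2\varsigma^2+y)\bigr).
\]

\smallskip\noindent
(B2) \emph{The Cram\'er--Feller theorem} (\cite{Fel43}; see also
\cite[Chapter VIII]{Pet75}). If $\varsigma$ exceeds an absolute constant and
$|z|\le\varsigma^{1/3}$, then
\[
\PP(W\le z\varsigma)
=\Phi(z)\Bigl(1+O\bigl((1+|z|^3)/\varsigma\bigr)\Bigr),
\]
with an absolute implied constant.

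\smallskip
In (B3) and (B4), $S_x$ is a sum of independent Bernoulli variables with means
$x=(x_1,\dots,x_n)$.

\smallskip\noindent
(B3) \emph{The Hoeffding--Gleser comparison} \cite{Hoe56,Gle75}. If $\varphi$
is convex and $x'$ is the image of $x$ under a doubly stochastic matrix, then
$\E\varphi(S_{x'})\ge\E\varphi(S_x)$. Indeed, $\E\varphi(S_x)$ is symmetric in
$x$, is affine in each variable, and has nonnegative mixed second derivatives.
It therefore does not decrease when two entries of $x$ are moved toward each
other with their sum fixed.

\smallskip\noindent
(B4) \emph{The Birnbaum--Esary--Marshall inequality} \cite{BEM66}. If
$\theta\ge1$ and $x^\theta=(x_1^\theta,\dots,x_n^\theta)$, then for every
integer $j$,
\[
\PP(S_{x^\theta}\ge j)\le\PP(S_x\ge j)^\theta .
\]

\begin{thebibliography}{BEM66}

\bibitem[Bal91]{Bal91} K.~Ball, \emph{The plank problem for symmetric bodies},
Invent. Math. \textbf{104} (1991), 535--543.

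\bibitem[Ban16]{Ban16} A.~S. Bandeira, \emph{Ten lectures and forty-two open
problems in the mathematics of data science}, lecture notes, 2016.

\bibitem[Ban51]{Ban51} T.~Bang, \emph{A solution of the ``plank problem''},
Proc. Amer. Math. Soc. \textbf{2} (1951), 990--993.

\bibitem[BEM66]{BEM66} Z.~W. Birnbaum, J.~D. Esary, and A.~W. Marshall,
\emph{A stochastic characterization of wear-out for components and systems},
Ann. Math. Statist. \textbf{37} (1966), 816--825.

\bibitem[EY36]{EY36} C.~Eckart and G.~Young, \emph{The approximation of one
matrix by another of lower rank}, Psychometrika \textbf{1} (1936), 211--218.

\bibitem[Fel43]{Fel43} W.~Feller, \emph{Generalization of a probability limit
theorem of Cram\'er}, Trans. Amer. Math. Soc. \textbf{54} (1943), 361--372.

\bibitem[GJL26]{GJL26} M.~Gao, Z.~Ji, and C.~Liu, \emph{A correlation-gap bound
for nonlinear Gaussian PCA}, arXiv:2607.15035, 2026.

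\bibitem[Gle75]{Gle75} L.~J. Gleser, \emph{On the distribution of the number of
successes in independent trials}, Ann. Probab. \textbf{3} (1975), 182--188.

\bibitem[Hoe56]{Hoe56} W.~Hoeffding, \emph{On the distribution of the number of
successes in independent trials}, Ann. Math. Statist. \textbf{27} (1956),
713--721.

\bibitem[Kal02]{Kal02} G.~Kalai, \emph{Algebraic shifting}, Computational
Commutative Algebra and Combinatorics, Adv. Stud. Pure Math., vol.~33, 2002,
pp.~121--163.

\bibitem[Kly98]{Kly98} A.~A. Klyachko, \emph{Stable bundles, representation
theory and Hermitian operators}, Selecta Math. (N.S.) \textbf{4} (1998),
419--445.

\bibitem[LT18]{LT18} A.~E. Litvak and K.~Tikhomirov, \emph{Order statistics of
vectors with dependent coordinates, and the Karhunen--Lo\`eve basis}, Ann.
Appl. Probab. \textbf{28} (2018), 2083--2104.

\bibitem[Mal09]{Mal09} S.~Mallat, \emph{A Wavelet Tour of Signal Processing:
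The Sparse Way}, 3rd ed., Academic Press, 2009.

\bibitem[MZ11]{MZ11} S.~Mallat and O.~Zeitouni, \emph{A conjecture concerning
optimality of the Karhunen--Lo\`eve basis in nonlinear reconstruction},
arXiv:1109.0489, 2011.

\bibitem[Pet75]{Pet75} V.~V. Petrov, \emph{Sums of Independent Random
Variables}, Springer, 1975.

\bibitem[\v Sid67]{Sid67} Z.~\v Sid\'ak, \emph{Rectangular confidence regions
for the means of multivariate normal distributions}, J. Amer. Statist. Assoc.
\textbf{62} (1967), 626--633.

\end{thebibliography}

\end{document}
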